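\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Statistical hyperbolicity from doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duchin, Leli\`evre, and Mooney that non-elementary
hyperbolic groups are statistically hyperbolic for all finite generating sets.
Earlier proofs pass through sharp asymptotics for the growth function.  We use only that balls
double in size over a bounded increase of radius, which follows from counting the edges of a
forest.  The argument shows that the average distance on the sphere of radius $n$ is within an
explicit constant of $2n$.  We then derive the doubling a second time, directly from slim
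triangles, to obtain a version of the proof that starts from the definitions.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the typical distance between two points of a large sphere in a hyperbolic
group.  For a group $G$ with finite generating set $S$, write $d$ for the word metric and $S_n$
for the sphere of radius $n$ about the identity.  Duchin, Leli\`evre, and Mooney \cite{dlm}
defined the {\em sprawl} to be
$$E(G,S):=\lim_{n\to\infty}\frac{1}{(\#S_n)^2}\sum_{x,y\in S_n}\frac{d(x,y)}{n}$$
whenever there is a limit, and called $(G,S)$ {\em statistically hyperbolic} if the sprawl has
its largest possible value, which is $2$.  They proved that this holds for every finite
generating set of every non-elementary hyperbolic group \cite[Thm 4]{dlm}.

In \S\ref{hyp} we reprove their theorem, with an error term of the optimal order.  If $\beta(n)$
is the number of elements in a ball of radius $n$, then all that we need to know about growth is
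the {\em doubling inequality}: for some integer $L\ge 1$,
\begin{equation}\tag{$\dagger$}\label{doubling}
\beta(n+L)\ge 2\beta(n)\qquad\hbox{for all } n\ge 0.
\end{equation}
This takes a few lines in any group that has a free subgroup of rank two, and the classical
existence of such a subgroup is the one result quoted in the proof.  Even that can be avoided:
in \S\ref{tripods} we obtain \eqref{doubling} from the definition of a non-elementary hyperbolic
group.  A reader who accepts the free subgroup needs only \S\ref{hyp}.

\subsection*{Sprawl and purely exponential growth}

The proof in \cite{dlm} bounds the number of points of $S_n$ that fellow-travel with a given one,
and compares the bound with $\#S_n$ using Coornaert's theorem \cite{coornaert} that
$c_1\omega^n\le\beta(n)\le c_2\omega^n$ for some $c_1,c_2>0$ and $\omega>1$.
Coornaert obtained this {\em purely exponential growth} from Patterson--Sullivan measures on the
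boundary.  Valiunas \cite{valiunas} found a shorter route to it, which combines the exponential
growth of $G$, Cannon's theorem that the growth series is rational \cite{cannon}, an asymptotic
estimate for groups of rational growth, and a convolution inequality.
Statistical hyperbolicity was extended to relatively hyperbolic groups by Osborne and Yang
\cite{osb-yang}, and to certain actions with contracting elements by Han and Yang \cite{han-yang}.
Both extensions rely on purely exponential growth, as does the recent estimate for shadows in
spheres in \cite[Lemma 6.11]{saks-yehuda}.

We keep the plan of \cite{dlm}, which is to fix $x\in S_n$ and count the points of the sphere that
are close to it.  The slim-triangle estimate used for that count is standard; compare
\cite{cha-nib} and the proof of \cite[Lemma 4]{valiunas}.  The doubling inequality is a familiar
consequence of nonamenability.  Our contribution is to observe that these two facts suffice, so
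that boundary measures, automata, and the growth rate $\omega$ itself all drop out.
Doubling is strictly weaker than purely exponential growth: it holds in $F_2\times F_2$, where
$\beta(n)$ has order $n3^n$ for the usual generators.

%%%%%%%%%%%%
\section{Sprawl in hyperbolic groups}\label{hyp}

We write $|g|=d(e,g)$, so that $d(g,h)=|g^{-1}h|$.  The ball $B_n$ and the sphere $S_n$ about
$e$ are sets of group elements, and every ball of radius $n$ centered at a group element has
$\beta(n)=\#B_n$ elements.  Geodesics are taken in the Cayley graph, whose edges have length
one, and $[x,y]$ stands for a geodesic from $x$ to $y$.

\subsection{Doubling}

The following is the usual counting argument for the nonamenability of free groups, applied to
balls.

\begin{lemma}[Doubling from a free subgroup]\label{forest}
If $a,b\in G$ freely generate a free subgroup, then \eqref{doubling} holds with
$L=\max\{|a|,|b|\}$.
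\end{lemma}

\begin{proof}
Draw an edge from each $g\in G$ to $ga$ and another to $gb$.  Every left coset of
$\langle a,b\rangle$ becomes a $4$-regular tree, so the resulting graph is a forest.
The $2\beta(n)$ edges drawn from elements of $B_n$ are distinct and have both ends in $B_{n+L}$.
But a forest on $\beta(n+L)$ vertices has fewer than $\beta(n+L)$ edges.
\end{proof}

\subsection{Hyperbolicity}

The group $G$ is {\em hyperbolic} if, for each finite generating set (equivalently, for one),
there is a $\delta$ such that geodesic triangles in the Cayley graph are {\em $\delta$-slim}:
any point on one side is within $\delta$ of a point on another side.  We take $\delta$ to be a
positive integer.  The group is {\em non-elementary} if it is not virtually cyclic; in particular,
it is then infinite.  Every non-elementary hyperbolic group contains a free subgroup of rank two
(\cite{gromov}; see \cite[Ch.~8, Thm 37]{ghys-harpe}), and so satisfies \eqref{doubling} by
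Lemma~\ref{forest}.

The tree of $F_2$ shows what to expect.  There, the points $y\in S_n$ with $d(x,y)\le 2r$ are
the reduced words that agree with $x\in S_n$ except in their last $r$ letters.  They lie in a ball
of radius $r$, centered at the common prefix, and the sizes of these balls for $r=n,n-1,\dots,0$
decay geometrically.  Both observations carry over to the general case.

\begin{theorem}\label{main}
Suppose that $S$ is any finite generating set of a non-elementary hyperbolic group $G$.  Take
$\delta$ as above and $L$ as in \eqref{doubling}, and put $C=4L\,\beta(L+2\delta)$.  Then for
every $n\ge 1$ and every $x\in S_n$,
$$2n-C\ \le\ \frac{1}{\#S_n}\sum_{y\in S_n}d(x,y)\ \le\ 2n.$$
In particular, $E(G,S)=2$.
\end{theorem}

\begin{proof}
The upper bound is the triangle inequality.  For the lower bound, take an integer $0\le r\le n$
and let $p$ be the vertex of $[e,x]$ with $d(p,x)=r$.  Suppose that $y\in S_n$ and
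$d(x,y)\le 2r$.  Some point $q$ of $[e,y]$ or of $[x,y]$ is within $\delta$ of $p$, and in the
two cases
$$d(q,y)=n-d(e,q)\le n-(n-r-\delta)\qquad\hbox{or}\qquad
d(q,y)=d(x,y)-d(x,q)\le 2r-(r-\delta).$$
Both bounds equal $r+\delta$, so $d(p,y)\le r+2\delta$.  Therefore
\begin{equation}\tag{$\star$}\label{near}
\#\{y\in S_n : d(x,y)\le 2r\}\le\beta(r+2\delta).
\end{equation}

Sum \eqref{near} over $r=0,\dots,n$.  On the left, each $y$ is counted at least
$n-\frac12 d(x,y)$ times.  Writing $N=n+2\delta$ and using \eqref{doubling}, we get
$$\sum_{y\in S_n}\bigl(2n-d(x,y)\bigr)\ \le\ 2\sum_{j=0}^{n}\beta(N-j)
\ \le\ 2\beta(N)\sum_{j=0}^{\infty}2^{-\lfloor j/L\rfloor}\ =\ 4L\,\beta(N).$$
A geodesic from $e$ to an element of $B_{N+L}\setminus B_N$ crosses $S_n$ at most $L+2\delta$
steps before its end.  So, by \eqref{doubling} again,
$$\beta(N)\ \le\ \beta(N+L)-\beta(N)\ \le\ \beta(L+2\delta)\cdot\#S_n.$$
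The last two displays give the lower bound.  Averaging over $x$, dividing by $n$, and letting
$n\to\infty$ shows that the sprawl exists and equals $2$.
\end{proof}

\begin{remark}[Rate of convergence]
The order of the error is sharp for every $(G,S)$.  Indeed, choose a geodesic from $e$ to each
point of $S_n$.  By the Cauchy--Schwarz inequality, at least a fraction $1/\#S_1$ of the ordered
pairs of these geodesics pass through the same point of $S_1$, and the endpoints of such a pair
are at most $2n-2$ apart.  Thus the average of $d(x,y)/n$ over $S_n\times S_n$ lies between
$2-C/n$ and $2-2/(n\,\#S_1)$.  The rate $1/n$ was noted for free groups in \cite{han-yang}.
A bound $O(1/n)$ on the error can also be extracted from Coornaert's theorem; the gain here is in
the means of proof.
\end{remark}

%%%%%%%%%%%%
\section{Doubling without free subgroups}\label{tripods}

The hypothesis that $G$ is non-elementary entered the proof of Theorem~\ref{main} only through
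\eqref{doubling}, which fails for $\Z$.  To show that no difficulty is concealed in the appeal to
a free subgroup, we now prove \eqref{doubling} from the definitions.  The idea is that a
non-elementary group contains one long tripod, and that from any point of the group, at least two
of its three legs lead away.

\subsection{Finding a tripod}

The first lemma does not involve hyperbolicity.  It goes back to Justin \cite{justin} (see also
Wilkie and van den Dries \cite{wvdd}), and we include the standard argument.

\begin{lemma}[Bounded spheres]\label{bounded}
If there is a constant $K$ with $\#S_n\le K$ for all $n$, then $G$ is virtually cyclic.
\end{lemma}

\begin{proof}
We may assume that $G$ is infinite.  Order the alphabet $S\cup S^{-1}$, and call a word
{\em minimal} if it is lexicographically first among the shortest words for the element it
represents.  There are $\#S_n$ minimal words of length $n$, and subwords of minimal words are
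minimal.  Let $W$ be the set of right-infinite words whose finite subwords are all minimal.
It is nonempty by K\"onig's lemma.  It is finite, because $K+1$ of its members would have
distinct prefixes of some common length.  Deleting the first letter maps $W$ to itself, so this
map has a periodic point $uuu\cdots$.  The powers of $u$ are geodesic words, so $u$ represents an
element $g$ of infinite order.

Suppose that $h_1,\dots,h_m\in B_R$ lie in distinct left cosets of $\langle g\rangle$.  The
elements $h_ig^j$ with $1\le j\le n$ are distinct and lie in $B_{R+n|g|}$, so
$mn\le K(R+n|g|+1)$.  Letting $n\to\infty$ gives $m\le K|g|$, and $\langle g\rangle$ has finite
index.
\end{proof}

\begin{lemma}[Long tripods]\label{tripod}
If $G$ is non-elementary and hyperbolic, then there is a geodesic triangle whose corners
$a_1,a_2,a_3\in G$ satisfy $|a_i|\ge 24\delta$ and whose sides all pass within $2\delta$ of $e$.
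\end{lemma}

\begin{proof}
Every geodesic triangle has a {\em center}, meaning a group element within $2\delta$ of all three
sides.  Indeed, one side is connected and is covered by the closed $\delta$-neighborhoods of the
other two, both of which it meets.  So it has a point in both, and a vertex nearest to that point
is a center.  After translating, it is enough to find a triangle with corners in $G$ that are all
at least $24\delta$ from a center.

Suppose there is none.  Then every triangle with corners in $G$ has a corner within $26\delta$
of the opposite side.  With $D=52\delta$, it follows that any three elements of $G$ can be labeled
$u,v,w$ so that
$$d(u,v)+d(v,w)\le d(u,w)+D.$$
Applied to $e$ and two points $x,y\in S_n$, this says that $d(x,y)\le D$ or $d(x,y)\ge 2n-D$.
Applied next to three points of $S_n$ that are pairwise more than $D$ apart, it gives
$2(2n-D)\le 2n+D$, that is, $n\le 3D/2$.  For larger $n$ there are no three such points, so
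$S_n$ is covered by two balls of radius $D$, and $\#S_n\le 2\beta(D)$.  By Lemma~\ref{bounded},
$G$ is virtually cyclic, a contradiction.
\end{proof}

\subsection{From a tripod to doubling}

We finish with a discrete form of the classical principle that a positive lower bound on the
Laplacian of the distance function forces an isoperimetric inequality; see \cite{dod-karp,cgy}.
The three corners play the part that Schottky sets play for random walks, as in \cite{gouezel}.

\begin{proposition}[Doubling from a tripod]
Let $a_1,a_2,a_3$ be as in Lemma~\ref{tripod}, and let $M=\max|a_i|$.  Then \eqref{doubling}
holds with $L=10M$.
\end{proposition}

\begin{proof}
Let $y\in G$.  For $i\ne j$, the side $[a_i,a_j]$ passes within $2\delta$ of $e$, so by slimness
$[y,a_i]$ or $[y,a_j]$ passes within $3\delta$ of $e$.  Hence at least two of the three indices
satisfy
$$d(y,a_i)\ \ge\ |y|+|a_i|-6\delta\ \ge\ |y|+\tfrac34|a_i|,$$
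while every index satisfies $d(y,a_i)\ge|y|-|a_i|$.  Taking $y=g^{-1}$, we find that
\begin{equation}\tag{$\ddagger$}\label{drift}
\sum_{i=1}^3\frac{|ga_i|-|g|}{|a_i|}\ \ge\ \frac34+\frac34-1\ =\ \frac12
\qquad\hbox{for all } g\in G.
\end{equation}

Now fix $n\ge 0$ and set
$$f(g)=\max\{n+M-|g|,\,0\},\qquad\qquad F(g)=\sum_{i=1}^3\frac{f(g)-f(ga_i)}{|a_i|}.$$
The sum of $F$ over $G$ is zero, since $f$ has finite support and each map $g\mapsto ga_i$ is a
bijection.  On $B_n$ the function $F$ equals the left side of \eqref{drift}, so $F\ge\frac12$
there.  It vanishes outside $B_{n+2M}$, and $F\ge-3$ everywhere because $f$ is $1$-Lipschitz.
Thus
$$0\ \ge\ \tfrac12\beta(n)-3\bigl(\beta(n+2M)-\beta(n)\bigr),$$
which says that $\beta(n+2M)\ge\frac76\beta(n)$.  Since $(7/6)^5>2$, five applications give
\eqref{doubling}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cannon}
{\sc J.~W. Cannon}, {\em The combinatorial structure of cocompact discrete hyperbolic groups},
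Geom. Dedicata, 16 (1984), pp.~123--148.

\bibitem{cha-nib}
{\sc I.~Chatterji and G.~A. Niblo}, {\em A characterization of hyperbolic spaces},
Groups Geom. Dyn., 1 (2007), pp.~281--299.

\bibitem{cgy}
{\sc F.~Chung, A.~Grigor'yan, and S.-T. Yau}, {\em Higher eigenvalues and isoperimetric
inequalities on Riemannian manifolds and graphs}, Comm. Anal. Geom., 8 (2000), pp.~969--1026.

\bibitem{coornaert}
{\sc M.~Coornaert}, {\em Mesures de Patterson-Sullivan sur le bord d'un espace hyperbolique au
sens de Gromov}, Pacific J. Math., 159 (1993), pp.~241--270.

\bibitem{dod-karp}
{\sc J.~Dodziuk and L.~Karp}, {\em Spectral and function theory for combinatorial Laplacians},
in Geometry of Random Motion, Contemp. Math. 73, Amer. Math. Soc., 1988, pp.~25--40.

\bibitem{dlm}
{\sc M.~Duchin, S.~Leli\`evre, and C.~Mooney}, {\em Statistical hyperbolicity in groups},
Algebr. Geom. Topol., 12 (2012), pp.~1--18.  arXiv:1104.4460.

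\bibitem{ghys-harpe}
{\sc \'E.~Ghys and P.~de~la Harpe}, eds., {\em Sur les groupes hyperboliques d'apr\`es Mikhael
Gromov}, Progr. Math. 83, Birkh\"auser, 1990.

\bibitem{gouezel}
{\sc S.~Gou\"ezel}, {\em Exponential bounds for random walks on hyperbolic spaces without moment
conditions}, Tunis. J. Math., 4 (2022), pp.~635--671.

\bibitem{gromov}
{\sc M.~Gromov}, {\em Hyperbolic groups}, in Essays in Group Theory, Math. Sci. Res. Inst.
Publ. 8, Springer, 1987, pp.~75--263.

\bibitem{han-yang}
{\sc S.~Han and W.~Yang}, {\em Generic free subgroups and statistical hyperbolicity},
arXiv:1812.06265.

\bibitem{justin}
{\sc J.~Justin}, {\em Groupes et semi-groupes \`a croissance lin\'eaire},
C. R. Acad. Sci. Paris S\'er. A, 273 (1971), pp.~212--214.

\bibitem{osb-yang}
{\sc J.~Osborne and W.~Yang}, {\em Statistical hyperbolicity of relatively hyperbolic groups},
Algebr. Geom. Topol., 16 (2016), pp.~2143--2158.

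\bibitem{saks-yehuda}
{\sc M.~Saks and G.~Yehuda}, {\em Growth of approximate groups in hyperbolic groups},
arXiv:2606.13632.

\bibitem{valiunas}
{\sc M.~Valiunas}, {\em A note on growth of hyperbolic groups}, arXiv:1901.10321.

\bibitem{wvdd}
{\sc A.~J. Wilkie and L.~van~den Dries}, {\em An effective bound for groups of linear growth},
Arch. Math. (Basel), 42 (1984), pp.~391--396.

\end{thebibliography}

\end{document}
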